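\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\sect}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}}
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{A Short Proof of the 2-adic and 3-adic Estimates at $s=1$\\
for $L$-Series of CM Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\Large\bf Abstract}\end{center}

Let $D$ be a product of $n$ distinct Gaussian primes congruent to $1$
modulo $4$. Qiu and Zhang showed that the normalized Hecke $L$-value at
$s=1$ of $y^2=x^3-Dx$ has 2-adic valuation at least $(n-1)/2$, with equality
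exactly when a recursively defined invariant $\delta_n(D)$ equals $1$.
We obtain both assertions from one congruence. The proof uses no ray class
fields, no rationality theorem for $L$-values, and no quoted estimates for
division values. It allows repeated prime factors, and it evaluates the
invariant: for square-free $D$, equality holds if and only if
$\operatorname{Im}D\equiv4\pmod 8$ and the quadratic residue graph of $D$
has an odd number of spanning trees. The same argument gives their 3-adic
bound for $y^2=x^3-2^43^3D^2$ over $\Q(\sqrt{-3})$.

\sect{I. Introduction and Statement of Results}

This paper concerns the curves
$$y^2=x^3-Dx\quad\hbox{over }\Q(\sqrt{-1}),\qquad
y^2=x^3-2^43^3D^2\quad\hbox{over }\Q(\sqrt{-3}).$$
According to the conjecture of Birch and Swinnerton-Dyer, their $L$-values
at $s=1$ should become more divisible by $2$, respectively $3$, as $D$
acquires more prime factors.

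For rational $D$, Birch and Swinnerton-Dyer [B-SD] and Stephens [Ste] wrote
these values as finite sums of division values of $\wp$. In 1997, Zhao
[Zhao 1] treated the first family for square $D$, by adding such sums over
divisors of $D$ and using induction. In 2001, Qiu and Zhang [Q-Z] adapted his
method to square-free $D$ in both families. Their central result is a 2-adic
lower bound with a criterion for equality [Q-Z, Theorem 1.2]. Related
families were later studied by Zhao's method in [Qiu], [CKLZ], [Kez] and
[Nom].

The proof in [Q-Z], like those in [Kez] and [Nom], reaches the finite sum
through ray class fields and quotes the valuations of the division values.
For the criterion it then needs a rationality theorem for $L$-values and a
second induction, which counts the terms of least valuation.

We keep Zhao's sum over divisors, and dispense with all four of these steps.
The main point is that the identity
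$$\wp(z)^2-1=2i\,\wp(z)\,\wp((1+i)z)$$
yields in a few lines the 2-adic \emph{leading terms} of the division values,
and these do not depend on the division point. The leading term of Zhao's sum
is therefore a count of residue classes. One reduction modulo the maximal
ideal then gives the bound and the criterion together, and the count makes
the criterion explicit.

Several other ingredients are borrowed. The direct rearrangement of the
$L$-series in the proof of Theorem 1.1 is classical; see [B-SD] and [Asai].
The valuations implicit in Lemmas 2.2 and 3.1 are those of [B-SD, Lemma 5]
and [Ste, p.~128], and Asai [Asai, Lemma I.5] has used multiplication by the
ramified prime to obtain congruences for division values. Residues are
grouped into orbits of the units already in [Q-Z]. Residue graphs were
applied to congruent numbers by Feng [Feng] and Zhao [Zhao 2], and to Selmer
groups over $\Q(i)$ by Kling and Savoie [Kl-Sa]. Theorem 1.3 is a criterion
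of their kind; we know of no earlier statement of it.

Throughout, $v_p$ ($p=2$ or $3$) is a fixed extension of the $p$-adic
valuation to $\overline\Q\subset\C$, with $v_p(p)=1$. We write
$a\equiv b\pmod\m$ if $v_p(a-b)>0$, and $a\sim b$ if $a/b\equiv1\pmod\m$.
The residue field has characteristic $p$, so $a^p\sim b^p$ implies $a\sim b$.

\bigskip
(A.1) Let $K=\Q(i)$, $O_K=\Z[i]$, $\lambda=1+i$ and $\theta=2+2i$. Let
$S=\{\pi_1,\dots,\pi_n\}$ be a set of $n\ge1$ distinct Gaussian primes
$\pi_k\equiv1\pmod4$, and put
$$D=\pi_1^{e_1}\cdots\pi_n^{e_n}\quad(1\le e_k\le3),\qquad
\Delta=\pi_1\cdots\pi_n,\qquad
\chi_k=\Bigl(\frac{\cdot}{\pi_k}\Bigr)_4^{e_k}.$$
For $T\subseteq\{1,\dots,n\}$, let $D_T$, $\Delta_T$ and $\chi_T$ be the
products of the $\pi_k^{e_k}$, the $\pi_k$ and the $\chi_k$ over $k\in T$.
Write $\psi_{D_T}$ for the Hecke character of $E_{D_T}:y^2=x^3-D_Tx$, and
$L_S$ for an $L$-series without its Euler factors at $S$. Let $\wp$ be the
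Weierstrass function with $\wp'^2=4\wp^3-4\wp$. Its lattice is $\omega O_K$,
where $\omega=2.6220575\ldots$. Put
$$\CC=(O_K/\Delta)^\times,\qquad x_c=\wp(c\omega/\Delta)\quad(c\in\CC).$$
The $x_c$ are algebraic, being abscissae of torsion points. We first reprove
the formula of [Q-Z, Theorems 1.1 and 1.4].

\head{Theorem 1.1.} {\it We have $L(\overline\psi_1,1)=\omega/4$, and for
every $T$,}
\begin{equation}
\frac\Delta\omega\,\overline{\chi_T(\theta)}\,L_S(\overline\psi_{D_T},1)
=\frac i2\sum_{c\in\CC}\frac{\chi_T(c)}{x_c-i}
+\frac14\sum_{c\in\CC}\chi_T(c).\tag{1.1}
\end{equation}

Next we recall the invariant of Qiu and Zhang. They define it for square-free
$D$, but the definition makes sense for all our $D$. Set
$$S^*(D)=\frac i2\sum_{c\in\CC}\frac1{x_c-i}\sum_T\chi_T(c).$$
Each of the following elements of $\F_2$ is $1$ under the stated condition,
and $0$ otherwise:
$$\varepsilon_n(D):\ v_2(S^*(D))=\frac{n-1}2;\qquad
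s_1(\pi):\ v_2(\pi-1)=2;\qquad
\Bigl[\frac\alpha\pi\Bigr]_2:\ \Bigl(\frac\alpha\pi\Bigr)_4=\pm i.$$
Put $\delta_1(D)=\varepsilon_1(D)+s_1(\pi_1)$ if $n=1$, and for $n\ge2$ put
\begin{equation}
\delta_n(D)=\varepsilon_n(D)+
\sum_{\emptyset\ne T\subsetneq\{1,\dots,n\}}\delta_{|T|}(D_T)
\prod_{k\notin T}\Bigl[\frac{D_T}{\pi_k}\Bigr]_2 .\tag{1.2}
\end{equation}

\head{Theorem 1.2.} {\it For every $D$ as above,
$$\frac{L(\overline\psi_D,1)}{(1+i)^{n-1}\,\omega}\equiv\delta_n(D)\pmod\m .$$
In particular $v_2(L(\overline\psi_D,1)/\omega)\ge(n-1)/2$, with equality
exactly when $\delta_n(D)=1$.}

\medskip
When all $e_k=1$, the last sentence is [Q-Z, Theorem 1.2]. When
$e_k\in\{1,2\}$, it improves the bound $n/2-1$ of [Q-Z, Theorem 1.5].

\bigskip
(A.2) Suppose now that $D=\pi_1\cdots\pi_n$. Let $G(D)$ be the graph on
$\{1,\dots,n\}$ in which $j\ne k$ are adjacent when $\pi_j$ is not a square
modulo $\pi_k$. This relation is symmetric, by reciprocity. Let $\kappa(D)$
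be the number of spanning trees of $G(D)$.

\head{Theorem 1.3.} {\it For square-free $D$ we have
$\delta_n(D)\equiv\frac14(\operatorname{Im}D)\,\kappa(D)\pmod2$.}

\head{Theorem 1.4.} {\it If $\delta_n(D)=1$, then
$\operatorname{rank}E_D(K)=\operatorname{ord}_{s=1}L(E_D/K,s)=0$.}

\medskip
For example, take $D=(1+4i)(-q_2)\cdots(-q_n)$, where the $q_k\equiv3\pmod4$
are distinct rational primes that are non-squares modulo $17$. Then $G(D)$ is
a star and $\delta_n(D)=1$, so the bound is attained for every $n$. Theorem 1.4
contains [Q-Z, Theorem 1.3], which concerns square-free $D\in\Z$. Note,
however, that $\delta_n(D)=0$ for all such $D$, by Theorem 1.3.

\bigskip
(B) Let $K=\Q(\sqrt{-3})$, $\tau=(-1+\sqrt{-3})/2$, $O_K=\Z[\tau]$,
$\lambda=\sqrt{-3}$ and $\theta=3$. Take $n\ge1$ distinct primes
$\pi_k\equiv1\pmod3$, exponents $e_k\in\{1,2\}$, and
$\chi_k=(\cdot/\pi_k)_3^{e_k}$. Let $\wp'^2=4\wp^3-1$, with lattice
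$\omega O_K$, where $\omega=3.059908\ldots$. Define $S$, $D$, $\Delta$,
$D_T$, $\Delta_T$, $\chi_T$, $\CC$ and $x_c$ as in (A.1). Write
$\psi_{D_T^2}$ for the Hecke character of $y^2=x^3-2^43^3D_T^2$.

\head{Theorem 1.5.} {\it We have $L(\overline\psi_1,1)=\omega/(3\sqrt3)$, and
for every $T$,}
\begin{equation}
\frac\Delta\omega\,\overline{\chi_T(3)}\,L_S(\overline\psi_{D_T^2},1)
=\frac1{2\sqrt3}\sum_{c\in\CC}\frac{\chi_T(c)}{x_c-1}
+\frac1{3\sqrt3}\sum_{c\in\CC}\chi_T(c).\tag{1.3}
\end{equation}

\head{Theorem 1.6.} {\it We have
$v_3(L(\overline\psi_{D^2},1)/\omega)\ge n/2-1$.}

\medskip
For $e_k=1$ and $\pi_k\equiv1\pmod6$, these are [Q-Z, Theorems 1.6 and 1.7].
The one remaining theorem of [Q-Z], an auxiliary estimate, is false as stated;
see Remark 3.2.

\sect{II. 2-adic Valuations for the Curves with CM by $\sqrt{-1}$}

Apart from the addition formulae for the Weierstrass functions $\wp$ and
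$\zeta$, Theorems 1.1--1.3 rest on two classical facts.

\head{Proposition A} ([We, Ch.~VIII], [Go-Sch, Prop.~1.5]).
{\it Let $\Lambda\subset\C$ be a lattice and $z\notin\Lambda$. The series
$\sum_{w\in\Lambda}\overline{(z+w)}\,|z+w|^{-2s}$, convergent for
$\operatorname{Re}s>3/2$, extends to an entire function of $s$. Its value at
$s=1$ is $\EE(z)=\zeta(z)-az-b\bar z$, where $a$ and $b$ depend only on
$\Lambda$.}

\medskip
The series shows that $\EE$ is odd and $\Lambda$-periodic. We take
$\Lambda=\omega O_K$.

\head{Lemma B} ([Sil, Ch.~II, Exercise 2.34], [Ire-Ro, Ch.~9]).
{\it Every ideal prime to $\theta$ has a unique generator
$\alpha\equiv1\pmod\theta$. If $\alpha$ is prime to $D_T$, then}
$$\overline\psi_{D_T}((\alpha))=\Bigl(\frac{D_T}\alpha\Bigr)_4\bar\alpha
=\chi_T(\alpha)\,\bar\alpha .$$

The second equality is quartic reciprocity. It carries no sign because
$N\pi_k\equiv1\pmod8$. For the same reason $\chi_k(i)=\pm1$, and so
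$\chi_k(-1)=1$.

\head{Lemma 2.1.} {\it We have
$L(\overline\psi_{D_T},s)=\sum\chi_T(\alpha)\bar\alpha|\alpha|^{-2s}$, summed
over the $\alpha\equiv1\pmod\theta$ prime to $\Delta_T$, and}
\begin{equation}
\Delta\,L_S(\overline\psi_{D_T},1)=\Delta_T\,L(\overline\psi_{D_T},1)
\prod_{k\notin T}\bigl(\pi_k-\chi_T(\pi_k)\bigr).\tag{2.1}
\end{equation}

\head{Proof.} By Lemma B,
$\alpha\mapsto\overline\psi_{D_T}((\alpha))/\bar\alpha$ is $\chi_T$ times a
character modulo $\theta$. The product is odd and $\chi_T$ is even, so the
second factor is nontrivial. Thus $\psi_{D_T}$ ramifies exactly at the primes
dividing $\theta\Delta_T$, which gives the series. For $k\notin T$, the Euler
factor at $\pi_k$ has the value $(1-\chi_T(\pi_k)/\pi_k)^{-1}$ at $s=1$.\done

\head{Proof of Theorem 1.1.} Put $P=\omega/\theta$. The
$\alpha\equiv1\pmod\theta$ prime to $\Delta$ form the cosets
$$\Delta+\theta c+\theta\Delta O_K
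=\frac{\theta\Delta}\omega\Bigl(P+\frac{c\omega}\Delta+\Lambda\Bigr)
\qquad(c\in\CC),$$
on which $\chi_T(\alpha)=\chi_T(\theta c)$. By Proposition A, the left side
of (1.1) is therefore $\theta^{-1}\sum_c\chi_T(c)\EE(P+c\omega/\Delta)$. In
the same way $L(\overline\psi_1,1)/\omega=\EE(P)/\theta$. Since $\EE-\zeta$
is additive, the addition formula for $\zeta$ gives
\begin{equation}
\EE(P+z)+\EE(P-z)=2\EE(P)-\frac{\wp'(P)}{\wp(z)-\wp(P)},\qquad
\EE(2P)=2\EE(P)+\frac{\wp''(P)}{2\wp'(P)}.\tag{2.2}
\end{equation}
Averaging over $c$ and $-c$, we find that the left side of (1.1) equals
\begin{equation}
\frac1\theta\sum_{c\in\CC}\chi_T(c)
\Bigl(\EE(P)-\frac{\wp'(P)}{2(x_c-\wp(P))}\Bigr).\tag{2.3}
\end{equation}

It remains to find the constants. We have $\wp(iz)=-\wp(z)$ and
$\wp'(iz)=i\wp'(z)$, so the addition formula for $\wp(z+iz)$ reads
\begin{equation}
\wp(z)^2-1=\lambda^2\,\wp(z)\,\wp(\lambda z).\tag{2.4}
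\end{equation}
As $\wp(\lambda P)=\wp(\omega/2)=1$, we get $\wp(P)=i$, whence
$\wp''(P)=-8$ and $\wp'(P)=\pm i\theta$. On $0<t<2$ the function $\wp(tP)/i$
is real (because $\bar P=iP$), has no critical point, and starts from
$+\infty$. It thus decreases, which forces $\wp'(P)=-i\theta$. Finally
$\EE(2P)=0$, since $2P$ is a half-period, so (2.2) gives $\EE(P)=\theta/4$.
Substituting these values proves the theorem.\done

\head{Lemma 2.2.} {\it For all $c\in\CC$ we have $v_2(x_c\pm i)=3/4$ and
$x_c^2+1\sim\lambda^3$.}

\head{Proof.} Write $x=x_c$ and $x'=x_{\lambda c}$, noting that
$\lambda c\in\CC$. By (2.4), $x^2-1=\lambda^2xx'$. If the least valuation $m$
among the $x_c$ were negative, this would give $2m\ge1+2m$. So all $x_c$ are
integral at $v_2$. Then $x^2\sim1$, and so $x\sim1$, for every $c$. Hence
$$(x-1)^2=\lambda^2xx'-2(x-1)\sim\lambda^2,$$
and so $x\pm1\sim\lambda$, for every $c$. Applying this to $x'$, we obtain
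$$(x\pm i)^2=\lambda^2x\,(x'\pm1)\sim\lambda^3 .$$
This gives the valuations, and also $(x^2+1)^2\sim\lambda^6$.\done

\head{Lemma 2.3.} {\it Let $M$ be the number of $c\in\CC$ such that
$\chi_k(c)=\pm i$ for all $k$. Then $4\mid M$ and}
$$\lambda^{1-n}S^*(D)\equiv M/4\equiv\varepsilon_n(D)\pmod\m .$$

\head{Proof.} Put
$$g(c)=\lambda^{-n}\sum_T\chi_T(c)=\prod_{k=1}^n\frac{1+\chi_k(c)}\lambda
\in\Z[i].$$
Modulo $\lambda$, this is $1$ if $c$ is counted by $M$, and $0$ otherwise.
Since $\chi_k(i)=\pm1$, we have $g(-c)=g(c)$ and
$g(ic)\equiv g(c)\pmod\lambda$. Each orbit $\{\pm c,\pm ic\}$ in $\CC$ has
four elements, and its contribution to $\lambda^{1-n}S^*(D)$ is
$$i\lambda\Bigl(\frac{g(c)}{x_c-i}-\frac{g(ic)}{x_c+i}\Bigr)
=\frac{i\lambda^3}{x_c^2+1}\,g(c)+i\lambda\,\frac{g(c)-g(ic)}{x_c+i}.$$
By Lemma 2.2, the first term on the right is $\equiv g(c)\pmod\m$, and the
second has valuation at least $1-3/4>0$. Summing over the orbits gives the
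first congruence. The second is then the definition of
$\varepsilon_n(D)$.\done

\head{Proof of Theorem 1.2.} Put
$$\ell_T=\lambda^{1-|T|}\,\Delta_T\,\overline{\chi_T(\theta)}\,
L(\overline\psi_{D_T},1)/\omega .$$
As $\Delta_T\overline{\chi_T(\theta)}\sim1$, we must show that
$\ell_{\{1,\dots,n\}}\equiv\delta_n(D)\pmod\m$. Sum (1.1) over all $T$, and
use (2.1) and the vanishing of $\sum_c\chi_T(c)$ for $T\ne\emptyset$. After
multiplication by $\lambda^{1-n}$ the result is
\begin{equation}
\sum_T\ell_T\prod_{k\notin T}\frac{\pi_k-\chi_T(\pi_k)}\lambda
=\lambda^{1-n}S^*(D)+\lambda^{1-n}\frac{|\CC|}4 .\tag{2.5}
\end{equation}
Reduce this modulo $\m$. The right side becomes $\varepsilon_n(D)$, by
Lemma 2.3 and because $8^n$ divides $|\CC|$. The term $T=\emptyset$ is
$\frac14\lambda^{1-n}\prod_k(\pi_k-1)$, of valuation at least $3(n-1)/2$. It
becomes $s_1(\pi_1)$ if $n=1$, and $0$ if $n\ge2$. For the other proper
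subsets $T$ we have
$$\ell_T\equiv\delta_{|T|}(D_T),\qquad
\frac{\pi_k-\chi_T(\pi_k)}\lambda\equiv\frac{1-(D_T/\pi_k)_4}\lambda
\equiv\Bigl[\frac{D_T}{\pi_k}\Bigr]_2\pmod\m,$$
the first by induction on $n$. Thus (2.5) reduces to the equation defining
$\delta_n(D)$, with $\ell_{\{1,\dots,n\}}$ in its place.\done

\head{Proof of Theorem 1.3.} Write $\pi_k=1+4(a_k+b_ki)$ with
$a_k,b_k\in\Z$. In Lemma 2.3 we now have $M=\prod_k(N\pi_k-1)/2$, and
$(N\pi_k-1)/2\equiv4a_k\pmod8$. Hence, in $\F_2$,
$$\varepsilon_1(\pi_k)=a_k,\qquad\varepsilon_n(D)=0\quad(n\ge2).$$
Also $s_1(\pi_k)=a_k+b_k$, so $\delta_1(\pi_k)=b_k$.

Give a tree rooted at $k$ the weight $b_k\in\F_2$. For $T\ne\emptyset$, let
$r(T)$ be the total weight of the rooted spanning trees of $G(D_T)$, the
subgraph induced on $T$. Since
$D_T\equiv1+\sum_{k\in T}(\pi_k-1)\pmod{16}$, we have
$$r(T)=\kappa(D_T)\sum_{k\in T}b_k
=\tfrac14(\operatorname{Im}D_T)\,\kappa(D_T)\quad\hbox{in }\F_2 .$$
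As $r(\{k\})=b_k$, it suffices to show that $r$ satisfies (1.2) with
$\varepsilon_n=0$.

Let $n\ge2$. Consider the pairs formed by a rooted spanning tree of $G(D)$
and a set $U$, possibly empty, of its leaves other than the root. Every tree
has such a leaf, so it occurs in an even number of pairs, and the total weight
of the pairs is $0$. On the other hand, let $T$ be the complement of $U$. A
pair then amounts to a rooted spanning tree on $T$ together with a neighbour
in $T$ for each $k\notin T$. The number of such neighbours is
$[D_T/\pi_k]_2$ modulo $2$. Therefore
$$\sum_{T\ne\emptyset}r(T)\prod_{k\notin T}
\Bigl[\frac{D_T}{\pi_k}\Bigr]_2=0,$$
which is the required recursion.\done

\head{Proof of Theorem 1.4.} By Deuring's factorization [Sil, Ch.~II,
Theorem 10.5] and Theorem 1.2,
$L(E_D/K,1)=|L(\overline\psi_D,1)|^2\ne0$. Coates and Wiles [Co-Wi] proved
that $L(E/K,1)\ne0$ implies the finiteness of $E(K)$, whenever $E/K$ has
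complex multiplication by $O_K$ and $K$ has class number one.\done

\sect{III. 3-adic Valuations for the Curves with CM by $\sqrt{-3}$}

We use the notation of (B). Again every ideal prime to $\theta=3$ has a
unique generator $\alpha\equiv1\pmod3$. For $\alpha$ prime to $6A$, the Hecke
character of $y^2=x^3+A$ sends $(\alpha)$ to
$\overline{(4A/\alpha)_6}\,\alpha$ [Sil, Ch.~II, Example 10.6]. In our case
$4A=(2\lambda)^6D_T^2$. By cubic reciprocity [Ire-Ro, Ch.~9],
$\overline\psi_{D_T^2}$ is therefore the character modulo $3\Delta_T$ given by
$$\overline\psi_{D_T^2}((\alpha))=\Bigl(\frac{D_T}\alpha\Bigr)_3\bar\alpha
=\chi_T(\alpha)\,\bar\alpha .$$
The $\chi_k$ are nontrivial and even. So Lemma 2.1, the derivation of (2.3),
and the formula $L(\overline\psi_1,1)/\omega=\EE(P)/\theta$ carry over
unchanged, with $P=\omega/3$.

\head{Proof of Theorem 1.5.} We have $\wp(\tau z)=\tau\wp(z)$ and
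$\wp'(\tau z)=\wp'(z)$. The addition formula, applied to
$\lambda z=\tau z-\tau^2z$, gives
\begin{equation}
\wp(z)^3-1=-3\,\wp(z)^2\,\wp(\lambda z).\tag{3.1}
\end{equation}
The point $\lambda P\notin\Lambda$ is fixed by $\tau$ modulo $\Lambda$, so
$\wp(\lambda P)=0$ and $\wp(P)^3=1$. Since $\wp$ is real and decreasing on
$(0,\omega/2)$, we get $\wp(P)=1$, $\wp'(P)=-\sqrt3$ and $\wp''(P)=6$. As
$\EE(2P)=-\EE(P)$, formula (2.2) gives $\EE(P)=1/\sqrt3$. Now substitute in
(2.3).\done

\head{Lemma 3.1.} {\it For all $c\in\CC$ we have
$(x_c-1)^3\sim x_c^3-1\sim-3$. In particular $v_3(x_c-1)=1/3$.}

\head{Proof.} With $x=x_c$ and $x'=x_{\lambda c}$, formula (3.1) says that
$x^3-1=-3x^2x'$. A negative least valuation $m$ would satisfy $3m\ge1+3m$.
So all $x_c$ are integral at $v_3$, and then $x_c\sim1$ for all $c$. Hence
$x^3-1\sim-3$ and $(x-1)^3=x^3-1-3x(x-1)\sim-3$.\done

\head{Proof of Theorem 1.6.} Put
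$$\ell_T=(-1)^{|T|}\lambda^{2-|T|}\,\Delta_T\,\overline{\chi_T(3)}\,
L(\overline\psi_{D_T^2},1)/\omega .$$
We must show that $\ell_{\{1,\dots,n\}}$ is integral at $v_3$. Multiply (1.3)
by $(-1)^{|T|}\lambda^{2-n}$ and sum over $T$:
$$\sum_T\ell_T\prod_{k\notin T}\frac{\pi_k-\chi_T(\pi_k)}\lambda
=\frac{\lambda^2}{2\sqrt3}\sum_{c\in\CC}\frac1{x_c-1}
\prod_{k=1}^n\frac{1-\chi_k(c)}\lambda+\frac{\lambda^{2-n}|\CC|}{3\sqrt3}.$$
Every factor in the two products lies in $O_K$. By Lemma 3.1, the first term
on the right has valuation at least $1-\frac12-\frac13>0$. Both $|\CC|$ and
$\prod_k(\pi_k-1)$ are divisible by $3^n$. Hence the second term on the right
has valuation at least $(n-1)/2\ge0$, and so does the term $T=\emptyset$,
which is $\lambda^{2-n}\prod_k(\pi_k-1)/(3\sqrt3)$. The terms for the other
proper subsets $T$ are integral by induction on $n$. So the remaining term
$\ell_{\{1,\dots,n\}}$ is integral too.\done

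\head{Remark 3.2.} Theorem 1.8 of [Q-Z] asserts that
$$\frac1{2\sqrt3}\sum_{c\in\CC}\frac1{x_c-1}\prod_{k=1}^n(2+\chi_k(c))$$
has valuation at least $(n-1)/2$. Their bound for the $L$-value does not use
this, and it fails for $D=-5$. In that case $\chi_1(\tau)=\tau^2$, so each of
the four orbits of $O_K^\times$ on $\CC$ contains a $c$ with $\chi_1(c)=1$.
By Lemma 3.1, the orbit contributes
$$\frac1{\sqrt3}\sum_{j=0}^2\frac{2+\tau^{2j}}{\tau^jx_c-1}
=\sqrt3\,\frac{x_c+2}{x_c^3-1}\sim\frac{\sqrt[3]3}{\sqrt3}.$$
The sum of the four contributions therefore has valuation $-1/6$.

\begin{center}{\large\bf References}\end{center}
\begin{description}
\setlength{\itemsep}{0pt}

\item[{[Asai]}] T. Asai, Elliptic Gauss sums and Hecke $L$-values at $s=1$,
RIMS K\^oky\^uroku Bessatsu B4 (2007), 79--121; arXiv:0707.3711.

\item[{[B-SD]}] B. J. Birch and H. P. F. Swinnerton-Dyer, Notes on elliptic
curves II, J. Reine Angew. Math. 218 (1965), 79--108.

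\item[{[CKLZ]}] J. Coates, M. Kim, Z. Liang and C. Zhao, On the 2-part of the
Birch--Swinnerton-Dyer conjecture for elliptic curves with complex
multiplication, arXiv:1303.5218.

\item[{[Co-Wi]}] J. Coates and A. Wiles, On the conjecture of Birch and
Swinnerton-Dyer, Invent. Math. 39 (1977), 223--251.

\item[{[Feng]}] K. Feng, Non-congruent numbers, odd graphs and the
Birch--Swinnerton-Dyer conjecture, Acta Arith. 75 (1996), 71--83.

\item[{[Go-Sch]}] C. Goldstein and N. Schappacher, S\'eries d'Eisenstein et
fonctions $L$ de courbes elliptiques \`a multiplication complexe, J. Reine
Angew. Math. 327 (1981), 184--218.

\item[{[Ire-Ro]}] K. Ireland and M. Rosen, A Classical Introduction to Modern
Number Theory, GTM 84, Springer, 1990.

\item[{[Kez]}] Y. Kezuka, Tamagawa number divisibility of central $L$-values
of twists of the Fermat elliptic curve, arXiv:2003.02772.

\item[{[Kl-Sa]}] A. Kling and B. Savoie, A graph-theoretic approach to
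computing Selmer groups of elliptic curves $y^2=x^3+bx$ over $\Q(i)$,
arXiv:2410.22714.

\item[{[Nom]}] K. Nomoto, Lower bound for the 2-adic valuations of central
$L$-values of elliptic curves with complex multiplication, arXiv:2207.10380.

\item[{[Qiu]}] D. Qiu, On $p$-adic valuations of $L(1)$ of elliptic curves
with CM by $\sqrt{-3}$, Proc. Roy. Soc. Edinburgh 133A (2003), 1389--1407.

\item[{[Q-Z]}] D. Qiu and X. Zhang, $L$-series and their 2-adic and 3-adic
valuations at $s=1$ attached to CM elliptic curves, arXiv:math/0103242. All
our citations refer to this version. Published in two parts: Acta Arith. 103
(2002), 79--95, and Manuscripta Math. 108 (2002), 385--397.

\item[{[Sil]}] J. H. Silverman, Advanced Topics in the Arithmetic of Elliptic
Curves, GTM 151, Springer, 1994.

\item[{[Ste]}] N. M. Stephens, The diophantine equation $X^3+Y^3=DZ^3$ and the
conjectures of Birch and Swinnerton-Dyer, J. Reine Angew. Math. 231 (1968),
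121--162.

\item[{[We]}] A. Weil, Elliptic Functions according to Eisenstein and
Kronecker, Springer, 1976.

\item[{[Zhao 1]}] C. Zhao, A criterion for elliptic curves with lowest 2-power
in $L(1)$, Math. Proc. Cambridge Philos. Soc. 121 (1997), 385--400.

\item[{[Zhao 2]}] C. Zhao, A criterion for elliptic curves with second lowest
2-power in $L(1)$, Math. Proc. Cambridge Philos. Soc. 131 (2001), 385--404.

\end{description}
\end{document}
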